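# The stability of the surface area of Voronoi cells with respect to small changes of the sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reem proved that in a uniformly convex space the Voronoi cells of positively separated sites depend continuously on the sites, in the Hausdorff distance. That distance controls neither the area of a boundary nor its normal directions. We determine when these are stable too, for arbitrary closed sites in a finite dimensional uniformly convex space. They are stable if and only if the norm is smooth. For $1<p\le2$, they are Hölder stable with exponent $2-2/p$ if and only if the modulus of smoothness has power type $p$. This gives the optimal exponent in every space $\ell_p^d$, $1<p<\infty$. In Euclidean space the dependence is Lipschitz, even for fractal sites and even when the topology of the cells changes. No intrinsic volume of order lower than the surface area is stable.

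## 1. Introduction

### 1.1. Background

The Voronoi cell of a site consists of the points that are at least as close to it as to any other site. In applications the sites are known only approximately. Reem [12] showed that in a uniformly convex space, under a separation condition and a boundedness condition, a small change of the sites causes a small change of the cells. Both changes are measured in the Hausdorff distance, and the sites may have any shape. He also remarked that the volumes of the cells are stable.

Many quantities computed from a Voronoi diagram are instead integrals over the walls between the cells. This leads to the following question.

**Question 1.1.** Are the area and the orientation of the walls stable under small changes of the sites? If so, at what rate?

Closeness in the Hausdorff distance gives no answer. A staircase approximates the diagonal of a square without approximating its length, and the Schwarz lantern does the same for a cylinder. Surfaces defined by distance functions can also behave badly. If $P$ consists of two parallel lines at distance $2$, then the curve $\{x:d(x,P)=1\}$ loses an entire line when the lines move slightly closer.

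The closest earlier results are these. Groemer [7] proved Hausdorff continuity for lattices, and Reem [13] treated norms that are not uniformly convex. Ponce and Santibáñez [11] studied the continuity of Euclidean bisectors and asked about their Hausdorff dimension. Fox and Veerman [6] settled the planar case. Stability theorems for area and curvature are known for sets of positive reach [5] and for offsets of sets of positive $\mu$-reach [3]; see also [4] for boundary measures of arbitrary compact sets. Voronoi cells, however, can have reentrant corners and non-manifold boundary points, and their topology is unstable.

### 1.2. Contribution of this paper

We answer Question 1.1 in every finite dimensional uniformly convex space, under the hypotheses on the sites used in [12]. The answer is governed by the smoothness of the norm, which plays no role in the stability of shape. For each exponent in $(0,1]$ we identify exactly the norms for which the walls are Hölder stable with that exponent.

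The main new tool is a non-concentration estimate. Near a bisector, in a layer of width $\tau$, the second derivatives of the two distance functions have mass only $O(\tau)$.

### 1.3. The structure of the paper

Section 2 fixes notation, Section 3 makes the question precise, and Section 4 describes some uses of the answer. Section 5 states the main theorem and Section 6 gives counterexamples. Section 7 records the limits of the result. The remaining proofs are in the appendix.

## 2. Notation and basic definitions

Throughout, $d\ge2$ and $N$ is a strictly convex norm on $\mathbb R^d$. In finite dimensions, strict and uniform convexity coincide. The distances $d(x,P)$, $d(P,A)$ and the Hausdorff distance $D(P,P')$ refer to $N$.

We write $|\cdot|$ for the Euclidean norm, $B(x,t)$ for an open Euclidean ball, and $\mathcal H$ for Euclidean $(d-1)$-dimensional Hausdorff measure. The dual norm is $N^*$.

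**Definition 2.1.** Let $(P_k)_{k\in K}$ be a tuple of at least two nonempty closed sets, and put $A_k=\bigcup_{j\ne k}P_j$. The *Voronoi cell* of $P_k$ is
$$R_k=\{x:\ d(x,P_k)\le d(x,A_k)\}.$$
Given $\eta,\rho>0$, the tuple is *$(\eta,\rho)$-admissible* if
$$d(P_j,P_k)\ge\eta\quad(j\ne k),\qquad d(x,A_k)\le\rho\quad(x\in\mathbb R^d,\ k\in K).$$
A *$\Delta$-perturbation* of it is a tuple of closed sets $(P_k')$ with $D(P_k,P_k')\le\Delta$ for all $k$. Its cells are denoted by $R_k'$. We always assume $\Delta\le\eta/4$.

**Definition 2.2.** The norm is *smooth* if it is differentiable away from $0$. It is then $C^1$ there. For $1<p\le2$, it is *$p$-smooth* if, for some $C$,
$$N(v+h)+N(v-h)-2\le C\,N(h)^p\qquad\text{whenever }N(v)=1 .$$

We use two classical duality facts [9, §1.e]. First, $N$ is smooth if and only if $N^*$ is strictly convex. Second, if $1/p+1/q=1$, then $N$ is $p$-smooth if and only if, for some $c>0$,
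$$1-N^*\Big(\frac{g_1+g_2}2\Big)\ge c\,N^*(g_1-g_2)^q\qquad\text{whenever }N^*(g_1)=N^*(g_2)=1. \tag{1}$$

**Definition 2.3.** Let $R,R'$ be sets whose boundaries have locally finite area, with outer Euclidean unit normals $n,n'$ almost everywhere. Their *surface discrepancy* is
$$\mathcal S(R,R')=\sup_{\psi,F}\left|\int_{\partial R}\psi(x)F(n)\,d\mathcal H-\int_{\partial R'}\psi(x)F(n')\,d\mathcal H\right| .$$
Here $\psi$ ranges over the $1$-Lipschitz functions that vanish outside some ball of radius $1$. The function $F$ ranges over the functions on the Euclidean unit sphere with $C^2$ norm at most $1$.

The choice $F=1$ compares area alone. Other choices also compare orientation.

## 3. Exact formulation of the question and informal formulation of the result

**Question 3.1.** For admissible sites and their $\Delta$-perturbations, does $\mathcal S(R_k,R_k')$ tend to $0$ with $\Delta$? For which $\theta$ is it $O(\Delta^\theta)$, uniformly in the sites?

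**Answer 3.2.** If the unit ball has a corner, an arbitrarily small perturbation can wrinkle a flat wall and increase its area by a fixed factor. If it has no corners, the walls are stable. The best Hölder exponent depends only on the smoothness of the norm. The estimates do not depend on the number of sites or on their regularity.

## 4. The relevance of the main result

A common way to compute the diagram of curved objects is to replace each object by a $\Delta$-dense sample and merge the cells of its sample points [10]. In Euclidean space the resulting walls are polyhedral, and their faces may be very badly shaped. Our theorem shows that the Schwarz lantern phenomenon cannot occur: the error in area is $O(\Delta)$ for every such sample of any closed separated objects.

Voronoi walls also serve as models of interfaces between molecules or grains. A direction dependent surface energy has the form $\int F(n)\,d\mathcal H$, so the theorem applies to these energies too.

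If $P_k$ is bounded, then $R_k$ and $R'_k$ lie within distance $\rho+2\Delta$ of $P_k$. A partition of unity turns a bound on $\mathcal S(R_k,R_k')$ into a bound on the change of the total area. The constant then depends also on the diameter of $P_k$.

## 5. The main result and some aspects related to its proof

**Theorem 5.1.** *Let $N$ be a strictly convex norm on $\mathbb R^d$, $d\ge2$.*

**(a)** *Suppose that $N$ is smooth. Then the cells of admissible tuples and of their perturbations have boundaries of locally finite area, with a normal almost everywhere. For all $\eta,\rho,\epsilon>0$ there is $\Delta>0$ such that*
$$\mathcal S(R_k,R_k')<\epsilon$$
*for every $(\eta,\rho)$-admissible tuple, every $\Delta$-perturbation and every $k$.*

*If $N$ is not smooth, then stability fails, already for the area of one cell of one fixed admissible tuple.*

**(b)** *For $1<p\le2$, the following are equivalent.*

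1. *$N$ is $p$-smooth.*
2. *For all $\eta,\rho>0$ there is $C$ such that*
$$\mathcal S(R_k,R_k')\le C\,\Delta^{2-2/p}$$
*for every $(\eta,\rho)$-admissible tuple, every $\Delta$-perturbation and every $k$.*

The space $\ell_p^d$ is $\min(p,2)$-smooth, and this power is optimal. Translating the sites shows that no Hölder exponent above $1$ is possible. We obtain the following.

**Corollary 5.2.** *In $\ell_p^d$, $1<p<\infty$, the optimal exponent is $\min(1,\,2-2/p)$. In Euclidean space the walls depend on the sites in a Lipschitz manner.*

To explain the proof, write a wall as $\{u=0\}$, where $u=d(\cdot,P)-d(\cdot,A)$. We compare the areas of two walls through the flux of the unit field $\nabla u/|\nabla u|$. This is the classical calibration method [8]. The error is the divergence of the field in the layer between the walls.

Semiconcavity of distance functions [2] makes this divergence a locally finite measure. That is not enough, because such a measure could concentrate in the layer. Lemma A.5 rules out concentration. It treats small jumps of the gradient by integration by parts along the wall, and large jumps by transversality. Its constant is linear in the bound for the second derivatives of the norm. We can therefore treat less regular norms by smoothing them at a sequence of scales.

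## 6. Counterexamples

One construction gives both negative assertions of Theorem 5.1.

**Proposition 6.1.** *There are $c,\Delta_0>0$, depending only on $N$, with the following property. Suppose that $0<\Delta\le\Delta_0$ and*
$$N^*(g_1)=N^*(g_2)=1,\qquad N^*\Big(\frac{g_1+g_2}2\Big)\ge1-\Delta,\qquad \sigma:=N^*(g_1-g_2)\ge4\Delta .$$
*Put $g=(g_1+g_2)/N^*(g_1+g_2)$. Then the $(2,2)$-admissible tuple of hyperplanes*
$$P_k=\{x:\ g\cdot x=2k-1\},\qquad k\in\mathbb Z,$$
*has a $\Delta$-perturbation with $\mathcal S(R_0,R_0')\ge c\sigma^2$. This bound is obtained with $F=1$.*

The perturbation adds finitely many points just above $P_0$. Each raises a bump of slope at least of order $\sigma$ on the wall. The proof is in Section A.4.

**Example 6.2 (lower intrinsic volumes).** In the Euclidean square $[-2,2]^2$, take
$$P=\{\pm(1,1)\},\qquad A=\{\pm(1,-1)\}.$$
The cell of $P$ consists of two squares meeting at a point, so its Euler characteristic $V_0$ is $1$. For small $t>0$, the cell of $(1+t)P$ consists of two disjoint convex polygons, and $V_0=2$. The intrinsic volumes $V_1,V_2$ converge as $t\to0$.

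Now multiply the square and the sites by $Q=[0,1]^{d-2}$. The formula $V_j(E\times Q)=\sum_iV_i(E)V_{j-i}(Q)$ shows that $V_j$ of the cell jumps by $V_j(Q)>0$ for every $j\le d-2$. Thus no intrinsic volume below the surface area is stable.

## 7. Concluding remarks

Unlike the theorem of [12], ours is finite dimensional, and its constants are obtained by compactness rather than explicitly. We have not determined their optimal dependence on $d$ and $\rho/\eta$. We also leave open the exact modulus of continuity when the modulus of smoothness is not comparable to a power.

## Appendix: proof of the main theorem

We use Rademacher's theorem, the coarea formula and differentiation of measures. We also use the bound $|D(\Phi\circ h)|\le C|Dh|$ for Lipschitz $\Phi$ and $h$ of bounded variation. All of these are in [1].

For disjoint nonempty closed sets $P,A$, the boundary of $\{d(\cdot,P)\le d(\cdot,A)\}$ is the set of equality; compare [14]. Indeed, moving from a point of equality towards a nearest point of $A$ makes $A$ strictly closer, by strict convexity.

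In Sections A.1–A.3, $N$ is smooth. The constants $c,C$ depend only on $N,\eta,\rho$, and on $p$ when $N$ is assumed $p$-smooth.

### A.1. Smoothing and localization

The first lemma is a version of the standard smoothing of support functions [15, §3.4].

**Lemma A.1.** *There are strictly convex norms $N_\delta$, $0\le\delta\le1/2$, with $N_0=N$, such that:*

- *$N_\delta$ is $C^\infty$ away from $0$ when $\delta>0$;*
- *$N_\delta(v)$ and $\nabla N_\delta(v)$ are jointly continuous in $(\delta,v)$ for $v\ne0$.*

*If $N$ is $p$-smooth, then on each fixed annulus about $0$,*
$$|N_\delta-N|\le C\delta^p,\qquad |D^2N_\delta|\le C\delta^{p-2}\qquad(\delta>0). \tag{2}$$

*Proof.* Let $G$ be a random $d\times d$ matrix with a smooth radial density supported in the Hilbert–Schmidt unit ball. Put
$$N_\delta(v)=\mathbb E\,N(v+\delta Gv).$$
The matrix $I+\delta G$ is invertible, so $N_\delta$ is an average of strictly convex norms. It is therefore strictly convex. The continuity assertions follow because $N$ is $C^1$ away from $0$.

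The vector $Gv$ has the law of $|v|Z$, where $Z$ has a smooth, even, compactly supported density $\phi$. Hence $N_\delta(v)=(N*\phi_s)(v)$, with $s=\delta|v|$ and $\phi_s=s^{-d}\phi(\cdot/s)$. This proves smoothness.

Suppose that $N$ is $p$-smooth. By convexity,
$$0\le N(v+h)-N(v)-\nabla N(v)\cdot h\le N(v+h)+N(v-h)-2N(v)\le C|h|^p .$$
Convolution with $\phi_s$ reproduces linear functions, so we may subtract the tangent linear function at $v$. The derivatives of order $j=0,1,2$ in $(v,s)$ of the remaining convolution are $O(s^{p-j})$ at that point. The chain rule gives (2). ∎

Fix $L$ with $L^{-1}|v|\le N_\delta(v)\le L|v|$ for all $\delta$. On the unit sphere of $N$, put $g(e)=\nabla N(e)$, and let $\omega$ be a modulus of continuity of $g$. Strict convexity gives
$$g(e')\cdot e<1=g(e)\cdot e\qquad(e'\ne e).$$
In particular, $g$ is injective. Its values lie on the dual sphere, which contains no three collinear points. The same facts hold for every $N_\delta$.

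We will choose small constants $\gamma,\gamma',\kappa,r,\delta_0$, in this order. Let $B=B(0,r)$. Call a pair $(P,A)$ of nonempty closed sets *balanced* if
$$d(P,A)\ge\eta/2,\qquad d(0,A)\le2\rho,\qquad |d(0,P)-d(0,A)|\le7Lr .$$
For such a pair and $0\le\delta\le\delta_0$, write
$$f_z(x)=N_\delta(x-z),\qquad f_P=\min_{z\in P}f_z,\qquad f_A=\min_{a\in A}f_a,\qquad u=f_P-f_A .$$
In Sections A.1 and A.2, "nearest" refers to $N_\delta$.

Call $z\in P$ *relevant* if $N(z)\le d(0,P)+7Lr$, and define relevant points of $A$ in the same way. If $\delta_0$ is small in terms of $r$, only relevant points attain the above minima on $3B$.

Every relevant point has norm within $14Lr$ of $d(0,A)$. For small $r$, these norms lie in $[\eta/5,3\rho]$. Put $e_z=-z/N(z)$. For relevant $z\in P$ and $a\in A$ we have $N(e_z-e_a)\ge(\eta/2-28Lr)/(2\rho)$. Hence, for small $r$,
$$|e_z-e_a|\ge c_0:=\frac{\eta}{8L\rho}. \tag{3}$$
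Given $\kappa$, we choose $r,\delta_0$ so that every relevant point $z$ of either set satisfies
$$|\nabla f_z(x)-g(e_z)|\le\kappa,\qquad \Big|\frac{x-z}{f_z(x)}-e_z\Big|\le\kappa\qquad(x\in3B). \tag{4}$$

The *$\gamma$-class of $P$ at $e$* is the set of relevant $z\in P$ with $|e_z-e|\le\gamma$. Classes of $A$ are defined likewise. If $E$ is a nonempty $\gamma$-class at $e$, then $f_E=\min_{z\in E}f_z$ satisfies
$$|\nabla f_E-g(e)|\le\omega(\gamma)+\kappa\qquad\text{a.e. on }3B. \tag{5}$$

We take $\gamma\le c_0/4$ and use centres from a fixed finite $\gamma/2$-net of the unit sphere. Let $E\subset P$ and $E'\subset A$ be nonempty classes with centres $e,e'$. By (3), $|e-e'|\ge c_0/2$. Put $w=f_E-f_{E'}$ and $\xi=g(e)-g(e')$. Compactness and (5) give
$$\xi\cdot e\ge c_1>0,\qquad |\nabla w-\xi|\le\beta:=2\omega(\gamma)+2\kappa\quad\text{a.e. on }3B. \tag{6}$$
The constant $c_1$ does not depend on $\gamma$ or $\kappa$, so $\beta$ can be made as small as we wish compared with it. At each point of $3B$, the function $u$ agrees with one of these boundedly many functions $w$. Also, $|\nabla u|\ge c$ almost everywhere on $3B$.

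**Lemma A.2.** *For all $s\in\mathbb R$, $y\in\mathbb R^d$ and $t,\tau>0$,*
$$\mathcal H\big(\{u=s\}\cap3B\cap B(y,t)\big)\le Ct^{d-1},\qquad \operatorname{vol}\big(\{|u|\le\tau\}\cap3B\big)\le C\tau .$$
*The same bounds hold for each $w$. Moreover, $\mathcal H$-almost every point of $\{u=s\}\cap3B$ has a unique nearest point in $P$ and a unique nearest point in $A$.*

*Proof.* By (6), the function $w(x)-\xi\cdot x$ is $\beta$-Lipschitz on $3B$, and we may assume $\beta\le|\xi|/2$. Thus each level set of $w$ lies in a $1$-Lipschitz graph over $\xi^\perp$. Also, $w$ increases at rate at least $|\xi|/2$ in the direction $\xi$. This gives both bounds for $w$, and hence for $u$.

Let $\Gamma$ be one of these graphs. At almost every $x\in\Gamma\cap\{u=s\}\cap 3B$, the graph has a tangent hyperplane $T$, the restriction $f_P|_\Gamma$ is differentiable, and $\{u=s\}$ has density one in $\Gamma$.

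Let $z\in P$ and $a\in A$ be any nearest points of such an $x$. The functions $f_z-f_P$ and $f_a+s-f_P$ are nonnegative on $\{u=s\}$ and vanish at $x$. Their derivatives along $T$ therefore vanish. Consequently all the gradients $\nabla f_z(x)$ and $\nabla f_a(x)$ have the same restriction to $T$, so they lie on one line.

This line meets the dual sphere in at most two points. Gradients coming from $P$ differ from those coming from $A$, by (3) and (4). Distinct nearest points in the same set have distinct gradients, by strict convexity. So each set has exactly one nearest point. ∎

At a point with unique nearest points $z,a$, the function $u$ is differentiable, and $\nabla u=\nabla f_z-\nabla f_a\ne0$. The outer normal of the sublevel set there is $n=\nabla u/|\nabla u|$.

For continuous $F$, and continuous $\psi$ vanishing outside $B$, put
$$I_\delta(P,A;s)=\int_{\{u=s\}}\psi\,F(n)\,d\mathcal H,\qquad I_\delta(P,A)=I_\delta(P,A;0).$$

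**Lemma A.3.** *Let $(P_j,A_j)$ and $(P,A)$ be balanced. Suppose that $d(\cdot,P_j)\to d(\cdot,P)$ and $d(\cdot,A_j)\to d(\cdot,A)$ locally uniformly. If $\delta_j\to\delta$ in $[0,\delta_0]$ and $s_j\to0$, then*
$$I_{\delta_j}(P_j,A_j;s_j)\to I_\delta(P,A).$$

*Proof.* By linearity we may assume $F>0$. The corresponding functions $u_j$ converge locally uniformly to $u$. If $x_j\to x$, every accumulation point of nearest points of $x_j$ in $P_j$ is a nearest point of $x$ in $P$. The same holds for $A$.

Let $\mu_j$ be the measure $F(n_j)\,d\mathcal H$ on $\{u_j=s_j\}\cap2B$. By Lemma A.2 the masses are bounded. Let $\mu$ be a weak limit in $2B$ of a subsequence. It is carried by $M=\{u=0\}$ and satisfies $\mu(B(y,t))\le Ct^{d-1}$. Hence $\mu\ll\mathcal H|_M$.

Take $x\in M\cap2B$ with unique nearest points, put $\xi=\nabla u(x)$, and fix a small $\alpha>0$. By the convergence of nearest points, for all sufficiently small $t$ and then all sufficiently large $j$,
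$$|\nabla u_j-\xi|\le\alpha|\xi|\ \text{ wherever }\nabla u_j\text{ exists in }B(x,t),\qquad |u_j(x)-s_j|\le\alpha t|\xi| .$$
It follows that $\{u_j=s_j\}\cap B(x,t)$ is a graph of slope $O(\alpha)$ over the hyperplane $x+\xi^\perp$. Its base lies between concentric discs of radii $(1-O(\alpha))t$ and $t$. Its normals are within $O(\alpha)$ of $n(x)$. The same description applies to $M$.

Let $j\to\infty$, using radii whose spheres have $\mu$-measure zero. Then let $t\to0$, and finally $\alpha\to0$. The derivative of $\mu$ with respect to $\mathcal H|_M$ at $x$ is $F(n(x))$. By Lemma A.2 this holds almost everywhere, so $\mu=F(n)\,\mathcal H|_M$. ∎

### A.2. The comparison estimate

Now let $\delta>0$. Let $\Lambda\ge1$ bound $|D^2N_\delta|$ on a fixed annulus containing all $x-z$ with $x\in3B$ and $z$ relevant. We assume that $\psi$ is $1$-Lipschitz and vanishes outside $B$, and that $\|F\|_{C^2}\le1$.

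**Proposition A.4.** *Let $(P,A)$ and $(P',A')$ be balanced. Let $u,u'$ be their functions for parameters $\delta,\delta'\in(0,\delta_0]$, and suppose that $\Lambda$ serves for both parameters. Then*
$$|I_\delta(P,A)-I_{\delta'}(P',A')|\le C\Lambda\sup_B|u-u'| .$$

The proof rests on the following non-concentration estimate.

**Lemma A.5.** *If $(P,A)$ is a balanced pair of finite sets, then for every $\tau>0$,*
$$\big(|D^2f_P|+|D^2f_A|\big)\big(B\cap\{|u|\le\tau\}\big)\le C\Lambda\tau .$$
*The constant does not depend on the number of points.*

*Proof.* The arguments for the two terms are identical, so we treat $f_P$.

Distinct points at equal distance from $x$ give distinct gradients on the dual sphere. Thus double ties lie on smooth hypersurfaces, and triple ties lie on submanifolds of codimension two. Consequently $D^2f_P$ is the sum of a function bounded by $\Lambda$ and the singular measure
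$$-\frac{J\otimes J}{|J|}\,d\mathcal H,\qquad J=\nabla f_z-\nabla f_{z'}, \tag{7}$$
on the set of points with exactly two nearest points $z,z'\in P$. The same description holds for any class in place of $P$.

The bounded part contributes at most $C\Lambda\tau$, by Lemma A.2. We split the singular part according to the size of $|e_z-e_{z'}|$.

*Small jumps: $|e_z-e_{z'}|\le\gamma/2$.* The points $z,z'$ belong to a common $\gamma$-class $E$, with centre $e$. A nearest point in $A$ belongs to a class $E'$. At the point in question, $u=w=f_E-f_{E'}$, and the gradients of $f_P$ and $f_E$ have the same jump. It therefore suffices to show, for each pair of classes, that
$$|D^2f_E|\big(B\cap\{|w|\le\tau\}\big)\le C\Lambda\tau. \tag{8}$$

Take $\xi$ from (6). Let $b_1,\dots,b_{d-1}$ be an orthonormal basis of $\xi^\perp$, and put $b_d=e$. Since $\xi\cdot e\ge c_1$, this basis is nondegenerate uniformly in $\gamma$ and $\kappa$. Write $\partial_i$ for the derivative along $b_i$.

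The function $V=\Lambda|x|^2/2-f_E$ is convex on $3B$. Hence
$$m=\sum_{i<d}\partial_i^2V$$
is a nonnegative measure. We claim that
$$|D^2V|\le C(m+\Lambda\,dx), \tag{9}$$
with $C$ independent of $\gamma,\kappa$ once these are small.

The claim is clear for the absolutely continuous part. For a jump $J=\nabla f_z-\nabla f_{z'}$ within $E$, both gradients are dual unit vectors, and each attains its norm at its own direction. Thus
$$J\cdot\frac{x-z}{f_z(x)}\ge0\ge J\cdot\frac{x-z'}{f_{z'}(x)} .$$
Both directions are within $\gamma+\kappa$ of $e$. Hence $|J\cdot e|\le(\gamma+\kappa)|J|$, which implies $\sum_{i<d}(J\cdot b_i)^2\ge c|J|^2$. Together with (7), this proves (9).

Mollify $V$ and $w$, temporarily keeping the same letters. The bounds (6) and (9) persist on $2B$. For $i<d$, the vector field
$$Y_i=(\partial_dw)\,b_i-(\partial_iw)\,b_d$$
has zero divergence and satisfies $Y_i\cdot\nabla w=0$.

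Choose a fixed smooth cutoff $0\le\zeta\le1$, equal to $1$ on $B$ and supported in $2B$. Choose a smooth $0\le\chi\le1$, equal to $1$ on $[-\tau,\tau]$ and supported in $[-2\tau,2\tau]$. Integration by parts gives
$$\int\zeta\chi(w)\sum_{i<d}Y_i\cdot\nabla\partial_iV=-\int\chi(w)\sum_{i<d}\partial_iV\,(Y_i\cdot\nabla\zeta)\le C\Lambda\tau. \tag{10}$$
Here we used $|\nabla V|\le C\Lambda$ and the volume bound for $\{|w|\le2\tau\}$, which follows from (6).

On the other hand, (6) and (9) give, for small $\beta$,
$$\begin{aligned}\sum_{i<d}Y_i\cdot\nabla\partial_iV&=(\partial_dw)\,m-\sum_{i<d}(\partial_iw)\,\partial_d\partial_iV\\&\ge\frac{c_1}2m-C\beta(m+\Lambda)\ \ge\ \frac{c_1}4m-C\Lambda .\end{aligned}$$
Combining this with (10) yields $\int\zeta\chi(w)\,dm\le C\Lambda\tau$. Let the mollification parameter tend to zero. The functions converge uniformly and the measures converge weakly, so the inequality holds for the original $w$ and $m$. By (9), this proves (8).

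We now fix $\gamma$, and an upper bound for $\kappa$, so that the preceding argument applies.

*Large jumps: $|e_z-e_{z'}|>\gamma/2$.* Let $a$ be a nearest point in $A$. Use $\gamma'$-classes with centres in a finite $\gamma'$-net, where $\gamma'\le\gamma/8$. Choose classes $E_1,E_2,E_3$ containing $z,z',a$, respectively. Their centres $e_1,e_2,e_3$ are pairwise at least $\gamma/4$ apart.

The three points $g(e_i)$ are not collinear. By compactness, the vectors
$$\xi_1=g(e_1)-g(e_2),\qquad \xi_2=g(e_1)-g(e_3)$$
are linearly independent, uniformly over all such triples. Let $\pi$ be the orthogonal projection onto $\{\xi_1,\xi_2\}^\perp$. By (5), if $\gamma'$ and $\kappa$ are small, the map
$$x\mapsto\big(f_{E_1}(x)-f_{E_2}(x),\ f_{E_1}(x)-f_{E_3}(x),\ \pi x\big)$$
is a small Lipschitz perturbation of an invertible linear map. It is therefore uniformly bi-Lipschitz on $B$.

This map sends the jump points under consideration into $\{0\}\times[-\tau,\tau]\times\pi B$. Their $\mathcal H$-measure is thus at most $C\tau$. The jumps are bounded by $C$, and there are boundedly many triples of classes. This completes the proof. ∎

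*Proof of Proposition A.4.* Approximate each of the four sets by an increasing sequence of finite subsets with dense union, each containing an $N$-nearest point of $0$. The pairs remain balanced. By Lemma A.3, it suffices to treat finite sets.

We may assume $\psi\ge0$, by taking positive and negative parts. Extend $F$ to $\mathbb R^d$ by positive homogeneity of degree one. Then $F(\xi)+C|\xi|$ is convex for a suitable constant $C$. By linearity, we may assume that $F$ is convex, with bounded $C^2$ norm on the sphere. In that case
$$F(\xi')\ge\nabla F(\xi)\cdot\xi',\qquad F(\xi)=\nabla F(\xi)\cdot\xi\qquad(\xi\ne0). \tag{11}$$

Put $\nu=\nabla F(\nabla u)$. Since $|\nabla u|\ge c$ almost everywhere, $\nu$ is a bounded Lipschitz function of $\nabla u$. Thus $|D\nu|\le C|D^2u|$. Lemmas A.2 and A.5 give
$$|\operatorname{div}(\psi\nu)|\big(\{|u|\le\tau\}\big)\le C\Lambda\tau. \tag{12}$$

Let $h=\sup_B|u-u'|$. For $t>0$, let $T_t$ be the function equal to $0$ on $(-\infty,-t]$, equal to $1$ on $[t,\infty)$, and linear in between. By (11) and integration by parts,
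$$\begin{aligned}\int\psi F\big(\nabla(T_t\circ u')\big)-\int\psi F\big(\nabla(T_t\circ u)\big)&\ge\int\psi\,\nu\cdot\nabla(T_t\circ u'-T_t\circ u)\\&=-\int(T_t\circ u'-T_t\circ u)\,d\operatorname{div}(\psi\nu).\end{aligned}$$
On $B$, the last integrand has absolute value at most $1$ and vanishes unless $|u|\le h+t$. By (12), the right side is at least $-C\Lambda(h+t)$.

The coarea formula identifies the left side with
$$\frac1{2t}\int_{-t}^{t}\big(I_{\delta'}(P',A';s)-I_\delta(P,A;s)\big)\,ds .$$
Letting $t\to0$ and using Lemma A.3, we obtain
$$I_{\delta'}(P',A')-I_\delta(P,A)\ge-C\Lambda h .$$
Interchanging the two pairs gives the reverse bound. ∎

### A.3. The positive assertions of Theorem 5.1

Fix $k$, and write $P=P_k$, $A=A_k$, $P'=P_k'$ and $A'=\bigcup_{j\neq k}P'_j$. The separation of the sites implies that $A$ and $A'$ are closed. Admissibility gives $\eta\le\rho$, and we have
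$$D(A,A')\le\Delta,\qquad d(P',A')\ge\eta/2,\qquad d(\cdot,A')\le2\rho .$$

If the bisector of either pair meets $B$, that pair is balanced. Applying Lemma A.2 with $\delta=0$ to all translates gives uniform local area bounds and the existence of normals almost everywhere. In particular $\mathcal S(R_k,R_k')\le C$, so it suffices to consider small $\Delta$, with $\Delta\le Lr$.

By a partition of unity and a translation, it suffices to treat $\psi$ vanishing outside $B$. If $|d(0,P)-d(0,A)|>5Lr$, neither bisector meets $B$. Otherwise both pairs are balanced, and we must estimate $I_0(P,A)-I_0(P',A')$.

*Part (a).* Suppose that these differences stay bounded away from zero along a sequence of pairs, perturbations and test functions with $\Delta\to0$. By the Arzelà–Ascoli theorem, we can pass to a subsequence along which the test functions converge uniformly and the distance functions converge locally uniformly. The limits are the distance functions of a balanced pair. This pair is the same for the original and the perturbed sites. Lemma A.3 and the uniform area bound now give a contradiction.

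*Part (b), $1\Rightarrow2$.* Put $\delta=\Delta^{1/p}$, which we may assume lies in $(0,\delta_0]$. Changing the sites changes $u$ by at most $C\Delta$. By (2) and Proposition A.4,
$$|I_\delta(P,A)-I_\delta(P',A')|\le C\delta^{p-2}\Delta=C\delta^{2p-2}.$$
For $0<t\le\delta$, replacing $N_t$ by $N_{t/2}$ changes $u$ on $B$ by at most $Ct^p$. Therefore
$$|I_t(P,A)-I_{t/2}(P,A)|\le Ct^{p-2}\,t^p=Ct^{2p-2}.$$
Lemma A.3 shows that $I_t(P,A)\to I_0(P,A)$ as $t\to0$. Summing over $t=2^{-j}\delta$ and using $p>1$, we get
$$|I_\delta(P,A)-I_0(P,A)|\le C\delta^{2p-2}.$$
The same holds for $(P',A')$. Hence
$$|I_0(P,A)-I_0(P',A')|\le C\delta^{2p-2}=C\Delta^{2-2/p}.\qquad∎$$

### A.4. The negative assertions of Theorem 5.1

Here $N$ is only assumed strictly convex.

*Proof of Proposition 6.1.* Choose $e$ with $N(e)=g\cdot e=1$, and put $H=g^\perp$. The original cell is $R_0=\{-2\le g\cdot x\le0\}$. For a finite set $Z\subset H$, define
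$$P_0'=P_0\cup\{z-(1-\Delta)e:\ z\in Z\},$$
and leave the other sites unchanged. This is a $\Delta$-perturbation. The new cell is
$$R_0'=R_0\cup\bigcup_{z\in Z}(z+W),$$
where $W$ is the convex body
$$W=\{x:\ g\cdot x\ge0,\ \ N(x+(1-\Delta)e)\le1-g\cdot x\}.$$
Its base is $Q=\{y\in H:\ N(y+(1-\Delta)e)\le1\}$, and it contains the point $\Delta e/2$.

By the triangle inequality, $W$ projects into $Q$ along $e$. So the bodies $z+W$ are disjoint whenever their bases are. Uniform convexity shows that $\operatorname{diam}W\to0$ as $\Delta\to0$, uniformly in $g$.

*The base is thin.* Put $\varphi=g_1-g_2$. Since $g_i\cdot e\le1$ and $(g_1+g_2)\cdot e\ge2-2\Delta$, we have $|\varphi\cdot e|\le2\Delta$. Every $N$-unit vector has the form $te+y$ with $|t|\le1$, $y\in H$ and $N(y)\le2$. Hence the restriction of $\varphi$ to $H$ has norm at least
$$(\sigma-2\Delta)/2\ge\sigma/4 .$$
For $y\in Q$, the vector $v=y+(1-\Delta)e$ satisfies $g_i\cdot v\le1$ and $(g_1+g_2)\cdot v\ge2(1-\Delta)^2$. Thus $|\varphi\cdot v|\le4\Delta$. So $Q$ lies in a strip of $H$ of Euclidean width $b\le C\Delta/\sigma$.

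Let $a=\mathcal H(Q)$, and let $\ell$ be the $(d-2)$-dimensional measure of the relative boundary of $Q$, with $\ell=2$ when $d=2$. Projecting across the strip gives $a\le b\ell/2$.

*Each bump adds area.* The body $W$ contains the cone with base $Q$ and apex $\Delta e/2$. This cone has Euclidean height $h\ge c\Delta$. For $y\in\partial Q$, let $s(y)$ be the signed distance from the orthogonal foot of the apex to the supporting hyperplane of $Q$ at $y$, within $H$. Then $a=\frac1{d-1}\int_{\partial Q}s$. The lateral area of the cone is
$$\frac1{d-1}\int_{\partial Q}\sqrt{s^2+h^2}\ \ge\ \sqrt{a^2+\frac{h^2\ell^2}{(d-1)^2}}\ \ge\ a\,(1+c\sigma^2).$$
Surface area is monotone under inclusion of convex bodies, and the two bodies have the same base. So the upper boundary of $W$ also has area at least $a(1+c\sigma^2)$.

*Packing the bumps.* Choose $Z\subset H\cap B(0,1/4)$ maximal subject to the sets $z+Q$ being disjoint. Then the sets $z+(Q-Q)$ cover that disc. Since $\mathcal H(Q-Q)\le C_d\,a$ by the Rogers–Shephard inequality [15], we have $a\cdot\#Z\ge c$.

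For small $\Delta_0$, all the bumps lie in $B(0,1/2)$. Testing with $F=1$ and $\psi(x)=\min\{1/2,(1-|x|)_+\}$ gives $\mathcal S(R_0,R_0')\ge c\sigma^2$. ∎

*Completion of the proof of Theorem 5.1.* If $N$ is not smooth, there are distinct dual unit vectors $g_1,g_2$ whose midpoint has dual norm $1$. Proposition 6.1 applies for all small $\Delta$, with the same sites and the same $\sigma>0$. This proves the last assertion of (a).

Finally, assume statement 2 of (b). By what we just proved, $N$ is smooth. Let $g_1\ne g_2$ be dual unit vectors, and put
$$\sigma=N^*(g_1-g_2),\qquad \Delta=1-N^*\Big(\frac{g_1+g_2}2\Big)>0 .$$
If $\Delta\le\Delta_0$ and $\sigma\ge4\Delta$, then Proposition 6.1 gives
$$\sigma^2\le C\Delta^{2-2/p}=C\Delta^{2/q}.$$
In the remaining cases $\sigma^q\le C\Delta$ is immediate, because $\sigma\le2$. Thus (1) holds, and $N$ is $p$-smooth. ∎
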